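\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Completeness of separated vector fields]
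{Completeness of Separated Proca and Maxwell Fields on Rotating Black Holes
via the Principal Tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Proca and Maxwell equations on Myers--Perry black holes of any
dimension $D\geq4$ with distinct non-zero rotation parameters. We prove that
the separated solutions of Lunin and of Frolov, Krtou\v s, Kubiz\v n\'ak and
Santos are complete, which answers a question left open by the latter authors.
They span a dense space of solutions at every real frequency above the mass,
and at all but countably many complex frequencies. Moreover, every quasinormal
or bound state frequency (non-zero, in the Maxwell case) is the frequency of a
separated mode. The main tools are (i) a commutative algebra of differential
operators whose joint eigenvectors are separated, and (ii) an elliptic form of
one of these operators that is tangential to the spheres of constant radius.
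As an application we prove mode stability on the real axis, above the mass,
for Proca fields on subextremal Kerr.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On Minkowski space of dimension $D$, the Fourier transform resolves a massive
vector field into plane waves with $D-1$ polarisations. Outside a spherical
black hole, vector harmonics do the same job. In both cases the isometry group
reduces the field equations to ordinary ones, and harmonic analysis guarantees
that no solution is lost. A rotating black hole has too few isometries for
this.

It does have a hidden symmetry. The Kerr metric and its higher dimensional
analogues~\cite{MP} carry a closed conformal Killing--Yano two-form $H$, called
the \emph{principal tensor}~\cite{FK,FKK}. It underlies the separation of the
scalar wave equation~\cite{Carter,SK}. Maxwell's equations on Kerr were
separated by Teukolsky~\cite{Teuk}, but his method is tied to four dimensions
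and to zero mass.

In physics, the massive case is of particular interest because light vector
bosons can extract energy from a rotating black hole. The growth rates are
given by the complex frequencies of the Proca equation
\begin{equation}\label{proca}
\delta dA=m^2A .
\end{equation}
Lunin~\cite{Lunin} found an ansatz that separates the case $m=0$ in all
dimensions. It was made covariant by Krtou\v s, Frolov and
Kubiz\v n\'ak~\cite{KFK}, and was applied to $m>0$ by Frolov, Krtou\v s,
Kubiz\v n\'ak and Santos~\cite{FKKS}. It reads
\begin{equation}\label{ansatz}
(\lambda-H)A=dZ ,
\end{equation}
where $\lambda$ is a constant and $Z$ is a product of functions of one
variable.

An ansatz produces solutions, but it need not produce all of them. On Kerr,
two of the three polarisations were found numerically in~\cite{FKKS}. The
authors suggested that one polarisation might be missing in general, and left
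the matter as an open question. Dolan~\cite{Dolan} found the third
polarisation numerically, while noting that he could not exclude further
branches; see also~\cite{PD}. Our purpose is to settle the question in all
dimensions.

The closest earlier work is of three kinds. First, symmetry operators connected
with~\eqref{ansatz} were studied in~\cite{KFK,HTY,GK}. Self-adjoint second
order operators on one-forms also appear in the separation of gravitational
perturbations in~\cite{GP}, and a classical analogue is in~\cite{KC}. We claim
no priority for the existence of such operators. What we need is their
commutator with $H$, and we derive everything from the beginning. Second,
completeness has recently been addressed for spin two in low dimensions. Dias
and Santos~\cite{DS} obtain angular completeness, with Jordan chains, for the
massive field on Kerr. Zhao and Lyu~\cite{ZL} treat gravitational
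perturbations in five dimensions at real frequency, and Gray, Skoup\'y and
Witzany~\cite{GSW} give a local count of polarisations in four dimensions.
Third, Whiting's mode stability theorem for massless fields~\cite{Whiting} was
extended to the real axis in~\cite{SR2,AMPW}, and Petersen and Vasy~\cite{PV}
replaced his transformation by the Fourier transform.

Our main results are as follows. They hold for all $D\geq4$, all azimuthal
numbers and all $m\geq0$. The rotation parameters are distinct and non-zero, as
the separating coordinates require. When $m=0$ the frequency $\omega$ is
assumed non-zero.

\begin{itemize}
\item There are commuting differential operators $\Lambda,K_1,\dots,K_N$ on the
solutions of~\eqref{proca}, and each of their joint eigenvectors is a separated
solution. See Theorems~\ref{algebra} and~\ref{separation}.

\smallskip
\item At every complex frequency, the root vectors of these operators span a
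dense space of solutions, see Theorem~\ref{roots}.

\smallskip
\item If there is a solution that is regular on the horizon and outgoing or
decaying at infinity, then there is a separated one with the same frequency.
Thus the separated equations detect the entire mode spectrum. This is
Theorem~\ref{modes}.

\smallskip
\item The separated solutions themselves span a dense space of solutions when
$\omega$ is real and $\omega^2>m^2$, and for all but countably many
$\omega\in\C$. See Theorem~\ref{complete}.

\smallskip
\item On subextremal Kerr, the Proca equation has no outgoing mode with real
frequency and $\omega^2>m^2$, see Theorem~\ref{stability}.
\end{itemize}

The method is to read~\eqref{ansatz} as an eigenvalue equation. If $A$ is a
solution then $HA$ is not, but it becomes one on adding a unique exact form.
For $m>0$ the result is
\[
\Lambda A=m^{-2}\,\delta d\,(HA),
\]
and~\eqref{ansatz} says that $\Lambda A=\lambda A$. (The classical counterpart
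of $\Lambda$ is the compression of $H$ orthogonally to a geodesic, used
in~\cite{PKVK}.) The operator $\Lambda$ is not elliptic, so it cannot give
completeness by itself. It commutes with $K_1$, however, and on solutions $K_1$
agrees with an elliptic operator on each sphere of constant radius. The
spectral projections of that operator have finite rank, take solutions to
solutions, and respect the conditions at the horizon and at infinity.

\section{Myers--Perry geometry and the completeness problem}\label{geometry}

Here we fix conventions, recall the facts about the metric that we use, and
state the problem.

\subsection{Conventions}

All tensors are complex. The metric $g=\la\,,\ra$ is extended bilinearly and
identifies vectors with one-forms, and two-tensors with endomorphisms. Thus
$(v\otimes w)A=v\la w,A\ra$. We write
\[
v\wedge w=v\otimes w-w\otimes v,\qquad v\odot w=v\otimes w+w\otimes v .
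\]
We denote by $\delta$ the divergence on the first index, by $\iota_v$ the
interior product, and put $\Box=\nabla^a\nabla_a$. Our metrics are Ricci-flat,
so $\Box=d\delta+\delta d$ on one-forms. Formal transposes are taken with
respect to the bilinear pairing, so $d^t=-\delta$ on functions. Symbols are
obtained by replacing $\nabla$ with $p$.

\subsection{The metric and its principal tensor}

This subsection restates results of~\cite{MP,CLP,FK}; see~\cite{FKK} for a
review. Write $D=2N+2-\ep$ with $\ep\in\{0,1\}$. Fix $M>0$ and
$0<a_1<\dots<a_N$, and set
\[
J(x)=\prod_{i=1}^N(a_i^2-x^2),\qquad \Delta(r)=J(ir)-2Mr^{1+\ep}.
\]
We assume that $\Delta$ has a positive root, and denote the largest by $r_+$.
The exterior is $X=\R_t\times(r_+,\infty)\times S$, where
$S\subset\C^N\times\R^{1-\ep}$ is the unit sphere. Its complex coordinates are
written $\mu_ie^{i\phi_i}$.

Ellipsoidal coordinates on a dense open subset of $S$ are defined by
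\[
\mu_i^2=\frac{\prod_{j=0}^{N-1}(a_i^2-x_j^2)}{a_i^2\prod_{l\neq i}(a_i^2-a_l^2)},
\qquad a_j<x_j<a_{j+1}\quad(1\leq j<N).
\]
Here $|x_0|<a_1$ if $D$ is even. If $D$ is odd we set $x_0=0$, call this
variable \emph{frozen}, and omit all terms containing $\pa_0$. Finally put
$x_N=ir$ and $\pa_j=\pa/\pa x_j$. For $0\leq j\leq N$ let
\[
U_j=\prod_{l\neq j}(x_l^2-x_j^2),\qquad Y_j=J(x_j)\ \ (j<N),\qquad Y_N=\Delta .
\]
The Killing fields
\[
\zeta(x)=iJ(x)\Big(\pa_t+\sum_i\frac{a_i}{a_i^2-x^2}\,\pa_{\phi_i}\Big)
\]
form a polynomial in $x^2$ with leading term $(-x^2)^N\xi$, where $\xi=i\pa_t$.
The Myers--Perry metric is
\begin{equation}\label{metric}
g^{-1}=-\sum_{j=0}^N\frac1{U_j}\Big(Y_j\,\pa_j^2-\frac{\zeta(x_j)^2}{Y_j}\Big).
\end{equation}
It is analytic and Ricci-flat on $X$. Its volume density is a constant multiple
of $\prod_{j<l}(x_j^2-x_l^2)\prod_{j\geq1}x_j^{-\ep}$.

We normalise the principal tensor to be imaginary:
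\[
H=-\tfrac i2\,d\Big[\Big(r^2+\sum_ia_i^2\mu_i^2\Big)dt
-\sum_ia_i\mu_i^2(r^2+a_i^2)\,d\phi_i\Big].
\]
It is invariant under $\pa_t$ and the $\pa_{\phi_i}$, and it obeys
\begin{equation}\label{CKY}
\nabla_pH=p\wedge\xi .
\end{equation}
It is diagonalised by the vectors $e_j^\pm=\pa_j\mp\zeta(x_j)/Y_j$:
\begin{equation}\label{eigen}
(HA)(e_j^\pm)=\pm x_j\,A(e_j^\pm).
\end{equation}
For odd $D$ the pair $e_0^\pm$ is replaced by $\zeta(0)$, which spans $\ker H$.

In the ingoing coordinates
\[
dv=dt+\frac{J(ir)}{\Delta}\,dr,\qquad
d\tilde\phi_i=d\phi_i+\frac{a_iJ(ir)}{(r^2+a_i^2)\Delta}\,dr,
\]
the tensors $g$, $H$ and $e_N^-$ extend smoothly to the future horizon $r=r_+$.
Away from the horizon, \emph{components} refer to the Cartesian coordinates
$(t,r\theta)$ with $\theta\in S$. The components of $g$ and $H/r$ are
holomorphic in $1/r$ near $r=\infty$. There $g$ tends to the Minkowski metric,
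and
\begin{equation}\label{Hinf}
H=-ir\,dr\wedge dt+O(1).
\end{equation}

\subsection{Separated solutions and modes}

Fix $m\geq0$, $\omega\in\C$ and $n\in\mathbb Z^N$. If $m=0$ we always assume
$\omega\neq0$. A smooth field has \emph{type} $(\omega,n)$ if the Lie
derivatives along $\pa_t$ and $\pa_{\phi_i}$ act on it by $-i\omega$ and
$in_i$. Then $\xi$ acts by $\omega$, and $\zeta(x)$ acts by
\[
W(x)=J(x)\Big(\omega-\sum_i\frac{a_in_i}{a_i^2-x^2}\Big).
\]
Let $\cW$ be the space of one-forms of this type on $X$ with $\Box A=m^2A$. Put
\[
\chi(A)=\delta(HA)-2\iota_\xi A=\tfrac12H^{ab}(dA)_{ab}+(D-3)\,\iota_\xi A
\]
and
\[
\cP=\begin{cases}\{A\in\cW:\delta A=0\},&m>0,\\
\{A\in\cW:\delta A=0=\chi(A)\},&m=0.\end{cases}
\]
For $m>0$ this is the space of all solutions of~\eqref{proca} of type
$(\omega,n)$. For $m=0$ it contains exactly one potential for each Maxwell
field of this type, see Lemma~\ref{gauge}. We give $\cP$ the topology of
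$C^\infty(X)$.

\begin{definition}\label{sepdef}
A non-zero $A\in\cP$ is \emph{separated} if it obeys~\eqref{ansatz} for some
$\lambda\in\C$ and
\[
Z=e^{-i\omega t+in\cdot\phi}\prod_jR_j(x_j),
\]
where, for each unfrozen variable $x=x_j$, and with $q=\lambda^2-x^2$,
\begin{equation}\label{ODE}
-x^\ep q\,\Big(\frac{Y_jR_j'}{x^\ep q}\Big)'
+\Big(\frac{W^2}{Y_j}+\frac{2\lambda W}{q}\Big)R_j=C\,R_j .
\end{equation}
Here $C(x)=m^2(-x^2)^N+\cdots$ is an even polynomial independent of $j$. For
odd $D$ we also require $A(\zeta(0))$ to be a constant multiple of $Z$. This is
automatic unless $\lambda=0$.
\end{definition}

Up to sign, $1/\lambda$ is the parameter $\mu$ of~\cite{FKKS}. The value
$\lambda=0$ is the limit $\mu=\infty$ of their ansatz.

\begin{definition}
Fix $\sigma\in\C$ and angles $\vartheta_1\leq0\leq\vartheta_2$. A field $A$ is
\emph{$\sigma$-outgoing} if, for large $|r|$, its components extend smoothly to
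$\vartheta_1\leq\arg r\leq\vartheta_2$, holomorphically in the interior, and
$e^{-i\sigma r}A$ is a symbol there. This means that there is an $s$ such that
all its derivatives along $r\pa_r$ and along $S$ are $O(|r|^s)$.

A \emph{mode} is a non-zero $\sigma$-outgoing $A\in\cP$ that extends smoothly
to the future horizon.
\end{definition}

In applications $\sigma^2=\omega^2-m^2$. For bound states and real modes one
takes $\vartheta_1=\vartheta_2=0$. For quasinormal modes the sector is that of
complex scaling.

\begin{problem}\label{problem}
Do the separated solutions span a dense subspace of $\cP$? If there is a mode,
is there a separated one?
\end{problem}

\section{The calculus of the principal tensor}\label{calculus}

We now construct a commuting family of operators on one-forms and compute its
commutator with $H$. No field equation is imposed in this Section.

\subsection{Generating functions}

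Let $\beta^2$ be non-real. Since the eigenvalues $x_j^2$ of $H^2$ are real, we
may define smooth tensors
\[
\Gamma=(\beta^2-H^2)^{-1},\qquad P=-\prod_{j=0}^N(x_j^2-\beta^2),\qquad
k=P\,\Gamma .
\]
Put $\eta=H\xi$. In this Section and in Appendix~\ref{identities}, a prime
denotes multiplication by $\Gamma$, so that $\xi'=\Gamma\xi$ and $H'=\Gamma H$.
Equation~\eqref{CKY} gives $\nabla_p(H^2)=\xi\odot Hp-p\odot\eta$. As
$\det(\beta^2-H^2)$ is a constant multiple of $P^2$, it follows that
\begin{equation}\label{dGamma}
\nabla_p\Gamma=\xi'\odot Hp'-p'\odot\eta',\qquad \nabla_pP=2P\la\eta',p\ra .
\end{equation}

The eigenvalues of $k$ are $\prod_{l\neq j}(x_l^2-\beta^2)=:U_j\ell_j(\beta)$.
The $\ell_j$ are the Lagrange polynomials for the nodes $x_j^2$. Hence
$\xi=\sum_j\zeta(x_j)/U_j$, and
\[
k\xi=\zeta(\beta)=:\zeta .
\]
On functions we set $K(\beta)=\nabla_ak^{ab}\nabla_b$. These scalar operators
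commute with each other~\cite{SK} and with the Killing fields $\zeta$. On
functions of type $(\omega,n)$, Equation~\eqref{metric} gives
\begin{equation}\label{scalar}
K(\beta)=\sum_j\ell_j(\beta)\,\cX_j,\qquad
\cX_j=-x_j^\ep\,\pa_j\,x_j^{-\ep}\,Y_j\,\pa_j+\frac{W(x_j)^2}{Y_j}.
\end{equation}

\begin{definition}
On one-forms we set
\[
(K(\beta)A)_a=\nabla_b(k^{bc}\nabla_cA_a)+B_{abc}\nabla^cA^b+V_{ab}A^b .
\]
Here $V_{ab}=\nabla^c\nabla_ak_{bc}$, and $B_{abc}p^c$ is the skew endomorphism
\begin{equation}\label{B}
B(p)=2P\big(Hp'\wedge\xi'-p'\wedge\eta'-2\la\xi',p\ra H'\big).
\end{equation}
\end{definition}

\begin{lemma}\label{Blemma}
For all vectors $p$ and $v$,
\[
\la v,B(p)p\ra=(\nabla_vk)(p,p),\qquad
[H,B(p)]=2(kp\wedge\xi-p\wedge\zeta).
\]
\end{lemma}

\begin{proof}
By~\eqref{dGamma} and~\eqref{B}, each side of the first identity is the product
of $v$ with
$2P\big(\la p,p'\ra\eta'-\la\xi',p\ra Hp'-\la\eta',p\ra p'\big)$.
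Next, $[H,v\wedge w]=Hv\wedge w+v\wedge Hw$, so
$[H,B(p)]=2P(H^2p'\wedge\xi'-p'\wedge H^2\xi')$. Now substitute
$H^2\Gamma=\beta^2\Gamma-1$.
\end{proof}

\subsection{Algebra of commuting operators}

Let $K,\zeta$ and $\tilde K,\tilde\zeta$ correspond to two values $\beta$ and
$\tilde\beta$. We need two further identities, which are proved in
Appendix~\ref{identities}.

\begin{lemma}\label{tech}
We have $\nabla^cB_{abc}=V_{ab}-V_{ba}$. Moreover, the operator
$[K,\iota_{\tilde\zeta}]-[\tilde K,\iota_\zeta]$ from one-forms to functions
has order zero.
\end{lemma}

\begin{theorem}\label{algebra}
The operator $K$ equals its transpose. It obeys $Kd=dK$ on functions. On
one-forms it obeys $\delta K=K\delta$ and
\begin{align}
[K,H]&=2(d\,\iota_\zeta-\zeta\,\delta),\label{KH}\\
[K,\iota_{\tilde\zeta}]&=[\tilde K,\iota_\zeta],\label{Kiota}\\
[K,\tilde K]&=0.\label{KK}
\end{align}
\end{theorem}

\begin{proof}
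Since $B(p)$ is skew, $K^t-K$ is multiplication by
$\nabla^cB_{abc}+V_{ba}-V_{ab}$. This vanishes by Lemma~\ref{tech}. Because $g$
is Ricci-flat,
\[
\nabla_aKf=\nabla_b(k^{bc}\nabla_c\nabla_af)
+(\nabla_ak^{bc})\nabla_b\nabla_cf+V_{ab}\nabla^bf .
\]
By Lemma~\ref{Blemma} this is $(Kdf)_a$. Transposing gives $\delta K=K\delta$.

Let $\Xi=[K,H]-2(d\iota_\zeta-\zeta\delta)$. It has order at most one, and its
first order symbol is
\[
2\,kp\wedge\xi+[B(p),H]-2\,p\wedge\zeta=0 .
\]
So $\Xi$ is an endomorphism. It is symmetric, because $H^t=-H$ and
$(d\iota_\zeta)^t=-\zeta\delta$. On functions $\delta Hd=(D-1)\xi$, and
therefore
\[
\delta\,\Xi\,d=(D-1)[K,\xi]-2[\Box,\zeta]=0 .
\]
The symbol of the left hand side is $\la p,\Xi p\ra$. Hence $\Xi=0$, which
is~\eqref{KH}.

The difference of the two sides of~\eqref{Kiota} has order zero, by
Lemma~\ref{tech}. It annihilates exact forms, because the scalar operators
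commute with $\zeta$ and $\tilde\zeta$. So it vanishes.

Finally, the Jacobi identity and~\eqref{KH} give
\[
\big[[K,\tilde K],H\big]
=2d\big([K,\iota_{\tilde\zeta}]-[\tilde K,\iota_\zeta]\big)
-2\big([K,\tilde\zeta]-[\tilde K,\zeta]\big)\delta ,
\]
where in the last term $\zeta$ denotes the map $f\mapsto f\zeta$. This vanishes
by~\eqref{Kiota} and its transpose. Also $[K,\tilde K]df=0$. Thus
$[K,\tilde K]$ annihilates $H^ldf$ for all $l$ and $f$, and its symbol of top
order at $p$ annihilates all $H^lp$. On a dense set $H$ has simple eigenvalues,
and there these vectors span for generic $p$. This proves~\eqref{KK}.
\end{proof}

Now expand at $\beta=\infty$:
\[
K(\beta)=\sum_{l\geq0}(-\beta^2)^{N-l}K_l,\qquad K_0=\Box .
\]
The coefficients of $K_l$ are polynomials in $H$, $\xi$ and their covariant
derivatives. So they are smooth up to the horizon and meromorphic in $1/r$ at
infinity. The Theorem holds coefficient by coefficient. In particular
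\begin{equation}\label{boxH}
[\Box,H]=2(d\,\iota_\xi-\xi\,\delta),\qquad
[K,\iota_\xi]=[\Box,\iota_\zeta].
\end{equation}
The first of these is the mechanism behind the ansatz in~\cite{KFK}.

\section{Proca equations and separation}\label{procasect}

\subsection{The polarisation operator}

We first justify the gauge used for $m=0$.

\begin{lemma}\label{gauge}
Let $m=0$. A two-form $F$ of type $(\omega,n)$ with $dF=0=\delta F$ equals $dA$
for a unique $A\in\cP$.
\end{lemma}

\begin{proof}
By Cartan's formula, a closed form $F$ of this type equals
$d(\iota_\xi F/\omega)$. So potentials exist, and any two differ by some $df$.
Since $\chi(df)=(D-3)\omega f$, exactly one has $\chi(A)=0$. Now $\delta dA=0$
means $\Box A=d\delta A$, and then~\eqref{boxH} gives
$\Box\chi(A)=(D-3)\,\omega\,\delta A$. Hence $\delta A=0$ and $\Box A=0$.
\end{proof}

This potential is a differential expression in $F$. So it is regular on the
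horizon, or outgoing, exactly when $F$ is.

For any $m$, let $A\in\cW$ obey $\delta A=0$. Then~\eqref{KH}
and~\eqref{boxH} give
\begin{align}
\delta d(HA)&=m^2HA-d\chi(A),\label{i1}\\
(\Box-m^2)\chi(A)&=2m^2\iota_\xi A,\label{i2}\\
\chi(KA)&=K\chi(A)-2m^2\iota_\zeta A.\label{i3}
\end{align}
For the last of these, combine
$\delta HKA=K\delta HA-2\Box\iota_\zeta A$ with
$\iota_\xi KA=K\iota_\xi A-(\Box-m^2)\iota_\zeta A$. In particular $K$
preserves $\cP$.

\begin{definition}
For $A\in\cP$ put
\[
Z_A=-\frac{\chi(A)}{m^2}\quad(m>0),\qquad
Z_A=-\frac{\chi(HA)}{(D-3)\,\omega}\quad(m=0).
\]
The \emph{polarisation operator} is $\Lambda A=HA+dZ_A$.
\end{definition}

\begin{proposition}\label{Lambda}
The operator $\Lambda$ preserves $\cP$ and commutes there with $K(\beta)$.
Moreover
\begin{equation}\label{Zeq}
(\Box-m^2)Z_A=-2\iota_\xi A,\qquad Z_{KA}=KZ_A+2\iota_\zeta A .
\end{equation}
\end{proposition}

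\begin{proof}
By~\eqref{i1} we have $\delta d\Lambda A=m^2\Lambda A$. By~\eqref{KH},
\begin{equation}\label{KL}
K\Lambda A=HKA+d(KZ_A+2\iota_\zeta A).
\end{equation}
If $m>0$, the former says that $\Lambda A\in\cP$, and~\eqref{Zeq} follows
from~\eqref{i2} and~\eqref{i3}.

If $m=0$, then $Z_A$ is the unique function of type $(\omega,n)$ with
$\chi(HA+dZ_A)=0$. The proof of Lemma~\ref{gauge} shows that
$\Lambda A\in\cP$. Then $\delta\Lambda A=0=\chi(A)$ gives the first identity
in~\eqref{Zeq}. The second follows from~\eqref{KL} and the uniqueness just
noted.

In both cases~\eqref{KL} now reads $K\Lambda A=\Lambda KA$.
\end{proof}

\subsection{Joint eigenvectors}

\begin{theorem}\label{separation}
Let $A\in\cP$ be non-zero, with $\Lambda A=\lambda A$ and $K_lA=C_lA$ for
$0\leq l\leq N$. Then $A$ is separated, with $Z=Z_A$ and
$C(x)=\sum_lC_l(-x^2)^{N-l}$.
\end{theorem}

\begin{proof}
The equation $\Lambda A=\lambda A$ is~\eqref{ansatz}. By~\eqref{eigen} it gives
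\begin{equation}\label{components}
(\lambda\mp x_j)\,A(e_j^\pm)=\big(\pa_j\mp W(x_j)/Y_j\big)Z
\end{equation}
for each unfrozen $j$. The part of~\eqref{Zeq} that is polynomial in $\beta$
reads $K(\beta)Z+2A(\zeta(\beta))=C(\beta)Z$. At a given point we put
$\beta=x_j$ and use~\eqref{scalar}:
\begin{equation}\label{jth}
\cX_jZ+2A(\zeta(x_j))=C(x_j)Z .
\end{equation}
For the frozen variable, this says that $A(\zeta(0))$ is a constant multiple of
$Z$. Together with~\eqref{components} it shows that $Z$ determines $A$, so
$Z\neq0$. For the other variables, \eqref{components} gives
\[
2A(\zeta(x_j))=Y_j\big(A(e_j^-)-A(e_j^+)\big)
=\frac{2}{q}\,(\lambda W-x_jY_j\pa_j)Z .
\]
So~\eqref{jth} says that $Z$ solves~\eqref{ODE} in each variable.

It remains to show that $Z$ is a single product. The metric is positive on
non-zero real covectors that annihilate $\pa_t$ and all $\pa_{\phi_i}$. On
fields of type $(\omega,n)$ we may add to $\Box$ any multiple of
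$\sum_i(\mathcal L_{\pa_{\phi_i}}^2+n_i^2)$, where $\mathcal L$ is the Lie
derivative. A large multiple makes the equation elliptic on a given compact
subset of $\{t=0\}$. Hence $A$ and $Z$ are real analytic.

Fix an unfrozen $j<N$. Let $R$ be the restriction of $Z$ to a coordinate line
of $x=x_j$, and let $x\to a_{j+1}$. The line ends on the axis $\mu_{j+1}=0$.
The vectors $|Y_j|^{1/2}e_j^\pm$ stay bounded, since $\pa_{\phi_{j+1}}$ has
size $\mu_{j+1}=O(|Y_j|^{1/2})$. Therefore $R$ and
\[
|Y_j|^{1/2}\,\frac{R'\mp WR/Y_j}{\lambda\mp x}
\]
are bounded. Let $\check R$ come from a second such line. By~\eqref{ODE}, the
expression $Y_j(R\check R'-\check RR')/(x^\ep q)$ is constant near the
endpoint. By the bounds just given it is $O(|Y_j|^{1/2}/|\lambda\pm x|)$ for
both signs. One of $\lambda\pm a_{j+1}$ is non-zero, so the constant vanishes.

Thus $R$ and $\check R$ are linearly dependent near the endpoint, and hence on
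the whole interval. So $Z$ is a function of $x_j$ times a function of the other
variables. As this holds for every angular variable, $Z$ is a product.
\end{proof}

The separation constants obey the following relation, due to~\cite{KFK,FKKS}.
We need it only in Section~\ref{kerr}.

\begin{lemma}\label{constraint}
If $D$ is even, a separated solution has
$\lambda\big(C(\lambda)+W'(\lambda)\big)=W(\lambda)$.
\end{lemma}

\begin{proof}
With $x=x_j$ in the $j$th term, \eqref{metric} and~\eqref{components} give
\[
\delta A=-\sum_j\frac1{U_j}\Big[\pa_j\frac{(\lambda Y_j\pa_j-xW)Z}{q}
+\frac{W(x\pa_j-\lambda W/Y_j)Z}{q}\Big].
\]
By~\eqref{ODE} the right hand side is $Z\sum_jh(x_j)/(U_jq)$, where
$h=\lambda C-W+xW'$. This $h$ is even, of degree at most $2N$. Lagrange
interpolation therefore gives
$\delta A=-h(\lambda)Z/\prod_j(x_j^2-\lambda^2)$. So $h(\lambda)=0$.
\end{proof}

\section{Tangential operators and completeness}\label{tangential}

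To solve Problem~\ref{problem} we must show that there are enough joint
eigenvectors. For this we use only the operator $K_1$.

\subsection{The tangential form of \texorpdfstring{$K_1$}{K1}}

The coefficients of $K_1$ are
\[
k_1=\sum_jx_j^2-H^2,\qquad
B_1(p)=2(\xi\wedge Hp+p\wedge\eta)+4\la\xi,p\ra H ,
\]
and $(V_1)_{ab}=\nabla^c\nabla_a(k_1)_{bc}$. Write $k_1=fg+T$, with
$f=\sum_{j<N}x_j^2$ and $T=-(H^2+r^2)$. On $\cW$ we then have
\begin{equation}\label{K1}
K_1=\nabla_aT^{ab}\nabla_b+\nabla_{\nabla f}+B_1(\nabla)+V_1+m^2f .
\end{equation}
By~\eqref{metric}, $T^{ab}$ contains no $\pa_r$. It is also independent of $r$,
since the factor $x_j^2+r^2$ cancels against $U_j$. So the only radial
derivative in~\eqref{K1} is the term $B_1(dr)\pa_r$.

Let $p\neq0$ be a real covector on $S$ that annihilates all $\pa_{\phi_i}$.
Then $p$ annihilates $e_N^\pm$, so $-T(p,p)\geq r^2\la p,p\ra>0$. By
compactness, $-T+c\sum_i\pa_{\phi_i}^2$ is positive definite on $T^*S$ for
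large $c$. Let $E$ be one plus the non-negative Laplacian of this metric on
$S$, acting componentwise. On the components of a field of type $(\omega,n)$,
each $\pa_{\phi_i}$ acts as a constant matrix. So
$\nabla_aT^{ab}\nabla_b-E$ acts on such fields as an operator of first order.

Let $\cH^s$ be the subspace of $H^{s+1}(S;\C^D)\oplus H^s(S;\C^D)$ with
azimuthal numbers $n$, normed by powers of $E$. For $A\in\cW$, let
$\gamma_rA=(A,\pa_rA)$ be its Cauchy data on the sphere of radius $r$ in
$\{t=0\}$. The wave equation expresses $\pa_r^2A$ as a tangential operator of
order two applied to $A$, plus one of order zero applied to $\pa_rA$. We write
it as
\[
\pa_r\gamma_rA=\cA_r\,\gamma_rA,\qquad \cA_r:\cH^{s+1}\to\cH^s .
\]
Now differentiate~\eqref{K1} in $r$ and eliminate $\pa_r^2A$. This gives
\[
\gamma_r(K_1A)=Q_r\,\gamma_rA,\qquad Q_r=E+G_r ,
\]
where $G_r:\cH^{s+1}\to\cH^s$ is bounded for every $s$ and smooth in $r$.

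Along any ray other than the positive real axis,
$G_r(E-z)^{-1}=O(|z|^{-1/2})$. Hence $Q_r$ has compact resolvent and smooth
root vectors. Along these rays, locally uniformly in $r$,
\begin{equation}\label{ray}
\|(Q_r-z)^{-1}\|=O(|z|^{-1}).
\end{equation}

\begin{proposition}\label{lax}
The spectrum of $Q_r$ is independent of $r$. For $z$ outside it, $K_1-z$ has an
inverse $\cR(z)$ on $\cW$, and $\gamma_r\cR(z)=(Q_r-z)^{-1}\gamma_r$. For
$\kappa$ in it, the Riesz projection $\Pi_\kappa$ of $\cR(z)$ has finite
dimensional range $\cW_\kappa$. The space $\cP$ is preserved by every
$\Pi_\kappa$, and by $\cR(z)$ for $z$ outside a discrete set.
\end{proposition}

\begin{proof}
Any smooth data at $r_0$ belong to a formal power series solution in $r-r_0$.
Since $K_1$ commutes with $\Box$, it takes this to another formal solution.
Therefore
\[
\pa_rQ_r=[\cA_r,Q_r]
\]
on smooth data. The resolvent obeys the same equation wherever it is defined.
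So does the Riesz projection $\Pi_{\kappa,r}$ for a small circle about an
eigenvalue $\kappa$ of $Q_{r_0}$, when $r$ is near $r_0$.

Thus $\pa_r-\cA_r$ restricts to a connection on the finite rank bundle
$\im\Pi_{\kappa,r}$, and $Q_r$ is parallel for it. So the set of $r$ at which
$\kappa$ is an eigenvalue is open. It is also closed, which proves the first
claim. The formula for $\cR(z)$ now defines a solution, and $\cW_\kappa$ is the
space of parallel sections of this bundle.

The same discussion applies to scalar solutions of $\Box u=m^2u$. Let $z$ lie
outside both spectra, and let $A\in\cP$. Then $\delta\cR(z)A$ is a scalar
solution annihilated by $K_1-z$, so it vanishes. If $m=0$, the same is then
true of $\chi(\cR(z)A)$, by~\eqref{i2} and~\eqref{i3}. Integration in $z$ gives
the claim for $\Pi_\kappa$.
\end{proof}

We use the following form of Keldysh's theorem~\cite[XI.9.29--31]{DSch}.
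\emph{Suppose that a closed, densely defined operator on a Hilbert space has
its resolvent in a Schatten class, and that the resolvent is $O(|z|^{-1})$ at
infinity along every ray except the positive real axis. Then its root vectors
span a dense subspace.}

\begin{lemma}\label{density}
Let $\cN\subset\cW$ be a subspace preserved by $\cR(z)$ for all $z$ outside a
discrete set. Then $\cN$ lies in the closure of $\sum_\kappa\Pi_\kappa\cN$ in
$C^\infty(X)$.
\end{lemma}

\begin{proof}
Let $I\subset(r_+,\infty)$ be a compact interval, and let $\overline\cN$ be the
closure of the Cauchy data of $\cN$ in $L^2(I;\cH^0)$. The operators $\cR(z)$
act on $\overline\cN$ injectively and obey~\eqref{ray}. Moreover
$-z\cR(z)\to1$ strongly as $z\to-\infty$. So they form the resolvent of a
closed, densely defined operator.

By the equation $\pa_r\gamma=\cA_r\gamma$, they map $\overline\cN$ boundedly
into $L^2(I;\cH^2)\cap H^1(I;\cH^1)$. The inclusion of this space in
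$L^2(I;\cH^0)$ gains one derivative on a compact manifold with boundary, and so
is of Schatten class. Keldysh's theorem applies. The root spaces are
$\Pi_\kappa\overline\cN=\Pi_\kappa\cN$, as these are finite dimensional.

This gives approximation in $L^2(I\times S)$. The ellipticity noted in the
proof of Theorem~\ref{separation} improves it to smooth approximation in the
interior. Finally, $I$ was arbitrary.
\end{proof}

Taking $\cN=\cP$, we have proved the following.

\begin{theorem}\label{roots}
For every $\omega$, the spaces $\cP_\kappa=\cP\cap\cW_\kappa$ are finite
dimensional, and their direct sum is dense in $\cP$. The commuting operators
$\Lambda,K_1,\dots,K_N$ preserve each $\cP_\kappa$, and all their joint
eigenvectors are separated.
\end{theorem}

\subsection{Boundary conditions}

We next follow the resolvent to the two ends of the exterior.

\begin{lemma}\label{infinity}
The families $\cA_r$ and $G_r$ are holomorphic in $1/r$ near $r=\infty$. For
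$z$ outside a discrete set, $\cR(z)$ preserves the $\sigma$-outgoing condition.
So does every $\Pi_\kappa$.
\end{lemma}

\begin{proof}
The Christoffel symbols are $O(r^{-2})$. Vector fields on $S$ have components
$O(r)$, and one-forms on $S$ have components $O(1/r)$. Also $B_1=O(r)$ and
$V_1=O(1)$. So every coefficient of the wave equation and of~\eqref{K1} is
holomorphic in $1/r$, except that $B_1(dt)$ and $B_1(dr)$ might have simple
poles.

By~\eqref{Hinf}, these poles are computed within the Minkowski plane spanned by
$dt$ and $dr$. On a plane, a skew endomorphism obeys
$v\wedge Hw=-\la v,w\ra H$. Hence $B_1(p)$ vanishes there, and the poles are
absent.

If $z$ also avoids the spectrum of $Q_\infty$, then $(Q_r-z)^{-1}$ is
holomorphic in $1/r$ on each $\cH^s$. It therefore preserves symbols of a given
order, locally uniformly in $z$.
\end{proof}

The horizon is characteristic, so Cauchy data degenerate there. We use the pair
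$(A,dA)$ instead.

\begin{lemma}\label{horizon}
Suppose that $A\in\cP$ extends smoothly to the future horizon. Then so does
$\cR(z)A$ for $z$ outside a discrete set independent of $A$, and so does every
$\Pi_\kappa A$.
\end{lemma}

\begin{proof}
Let $F=dA$. Differentiate $K_1A$, use the first identity of
Lemma~\ref{Blemma}, and antisymmetrise. For any one-form $A$ this gives
\[
d(K_1A)=\nabla_ak_1^{ab}\nabla_bF+B_1(\nabla)F+\cdots ,
\]
where $B_1$ acts on two-forms as a derivation. The omitted terms have order at
most one in $A$. They vanish on exact forms, and so are algebraic in $F$. For
$A\in\cP$ the tensor $\Box F$ is also algebraic in $F$. Hence, on
$\Psi=(A,F)$, the operator $K_1$ acts by a formula of the shape~\eqref{K1}.

We work in ingoing coordinates and eliminate the term $B_1(dr)\pa_r\Psi$.
By~\eqref{metric} and~\eqref{eigen},
\[
H\,dr=-ir\,dr-\frac{r\Delta}{U_N}\,e_N^- .
\]
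So $B_1(dr)=dr\wedge u$ modulo smooth multiples of $\Delta$, where
$u=2(\eta+ir\xi)$. Also $\la u,dr\ra=-2\la\xi,H\,dr\ra$ is a smooth multiple of
$\Delta$. Write $\varepsilon$ for exterior multiplication. The derivation
defined by $dr\wedge u$ is
\[
\la u,dr\ra-\iota_u\varepsilon_{dr}-\varepsilon_u\iota_{dr},
\qquad\text{while}\qquad
\Delta=U_N(\iota_{dr}\varepsilon_{dr}+\varepsilon_{dr}\iota_{dr}).
\]
It follows that $B_1(dr)=b_1\varepsilon_{dr}+b_2\iota_{dr}$, with bundle maps
$b_1,b_2$ that are smooth up to the horizon. The equations
\[
dA=F,\qquad\delta A=0,\qquad dF=0,\qquad\delta F=m^2A
\]
express $\varepsilon_{dr}\pa_r\Psi$ and $\iota_{dr}\pa_r\Psi$ as tangential
first order operators applied to $\Psi$.

Thus, for every element of $\cP$, the operator $K_1$ acts on $\Psi$ as a
tangential operator $\tilde Q_r$. This differs from $E$ by terms of first
order, and it is smooth up to $r=r_+$. If $z$ also avoids the spectrum of
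$\tilde Q_{r_+}$, then near the horizon the pair belonging to $\cR(z)A$ is
$(\tilde Q_r-z)^{-1}\Psi$. This is smooth up to $r_+$, locally uniformly
in~$z$.
\end{proof}

We can now answer the second part of Problem~\ref{problem}, with no exceptional
frequencies.

\begin{theorem}\label{modes}
If there is a mode of type $(\omega,n)$, then there is a separated mode of the
same type, for the same $\sigma$ and the same sector. It can be chosen to be a
joint eigenvector of $\Lambda,K_1,\dots,K_N$.
\end{theorem}

\begin{proof}
Let $\cN$ consist of the modes and zero. By Proposition~\ref{lax} and the last
two Lemmas, Lemma~\ref{density} applies to $\cN$, and
$\Pi_\kappa\cN=\cN\cap\cW_\kappa$. So one of these finite dimensional spaces is
non-zero. The operators $\Lambda$ and $K_l$ preserve it, because their
coefficients are smooth on the horizon and meromorphic at infinity. They
commute, so they have a joint eigenvector in it. Now apply
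Theorem~\ref{separation}.
\end{proof}

\subsection{The flux form}

It remains to exclude Jordan chains. We first do so at real frequencies above
the mass.

\begin{proposition}\label{real}
Let $\omega$ be real with $\omega^2>m^2$. Then $\Lambda,K_1,\dots,K_N$ are
diagonalisable on every $\cP_\kappa$, with real eigenvalues.
\end{proposition}

\begin{proof}
We show that the operators are symmetric for the radial flux, and that this
flux is definite on two invariant complementary subspaces.

\smallskip
\emph{Symmetry.} Put $L=\Box-m^2$. For $A,A^\circ\in\cP$, let $\check A$ be any
one-form of type $(\omega,n)$ that vanishes near $r_+$ and equals $A$ for large
$r$. Define
\[
\Phi(A,A^\circ)=-i\int\la L\check A,\overline{A^\circ}\ra .
\]
The integral is over $X$ modulo time translations. By Green's formula it is the
flux through any large sphere. So $\Phi$ is Hermitian and independent of the
choice of $\check A$. The operator $K_l$ is real, equals its transpose, and
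commutes with $L$. Using $K_l\check A$ to compute $\Phi(K_lA,A^\circ)$ shows
that it is symmetric for $\Phi$.

For $\Lambda A$ we use $H\check A+d\check Z$, where $\check Z$ is a similar
truncation of $Z_A$. By~\eqref{boxH},
\[
L(H\check A+d\check Z)=HL\check A-2\xi\,\delta\check A
+d(2\iota_\xi\check A+L\check Z).
\]
By~\eqref{Zeq} the last bracket has compact support, so that term integrates to
zero against $\overline{A^\circ}$. Since $H$ is skew and imaginary, the first
term contributes $\int\la L\check A,\overline{HA^\circ}\ra$. Since $\xi$ is
imaginary and $\delta\check A$ has compact support, \eqref{Zeq} shows that the
second contributes
\[
2\int\delta\check A\;\overline{\iota_\xi A^\circ}
=-\int\delta\check A\;\overline{LZ_{A^\circ}}
=\int\la L\check A,\overline{dZ_{A^\circ}}\ra .
\]
Hence $\Phi(\Lambda A,A^\circ)=\Phi(A,\Lambda A^\circ)$.

\smallskip
\emph{Splitting.} Let $\sigma=\sqrt{\omega^2-m^2}$. In this proof, outgoing
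refers to the real axis. By Lemma~\ref{infinity}, $\im\Pi_{\kappa,r}$ has a
frame holomorphic in $1/r$. In that frame the wave equation is a finite system
$y'=\mathfrak a(1/r)y$ with $\mathfrak a$ holomorphic. The matrix
$\mathfrak a(0)$ is a restriction of $(u,v)\mapsto(v,-\sigma^2u)$.

By the block diagonalisation theorem~\cite[\S12]{Wasow}, there is a change of
frame, with an asymptotic expansion in $1/r$ in a sector about the real axis,
that splits the system as
\begin{equation}\label{blocks}
y_\pm'=\big(\pm i\sigma+O(1/r)\big)y_\pm .
\end{equation}
Thus $\cW_\kappa=\cW^+\oplus\cW^-$. Non-zero elements of $\cW^\pm$ are
$(\pm\sigma)$-outgoing, and their norms are bounded below by a power of $r$.

A function that is outgoing for both signs decays rapidly. Indeed, for each $l$
the operators $(\pa_r\mp i\sigma)^l$ both improve its decay by $r^{-l}$, and
these two polynomials in $\pa_r$ are coprime. Hence $\cW^\pm$ consists of
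\emph{all} the $(\pm\sigma)$-outgoing elements of $\cW_\kappa$. The same holds
for scalar solutions, so $\delta$ and, for $m=0$, $\chi$ respect the splitting.
Therefore $\cP_\kappa=\cP^+\oplus\cP^-$ with $\cP^\pm=\cP\cap\cW^\pm$, and both
summands are preserved by $\Lambda$ and the $K_l$.

\smallskip
\emph{Definiteness.} Let $A\in\cP^+$ be non-zero, and let $\|A\|$ be the
$L^2(S)$ norm of its components at radius $r$. The frame converges as
$r\to\infty$, so~\eqref{blocks} shows that every Sobolev norm of $\gamma_rA$ is
$O(\|A\|)$. Write $\simeq$ for equality up to terms whose Sobolev norms are all
$O(\|A\|/r)$. With $p=-\omega\,dt+\sigma\,dr$ we have
$\nabla A\simeq ip\otimes A$. Hence $\la p,A\ra\simeq0$, and
\[
r^{2-D}\,\Phi(A,A)=2\sigma\int_S\la A,\bar A\ra+O(\|A\|^2/r).
\]
If $m>0$ then $p$ is timelike at infinity. So the integral is at least
$c\|A\|^2$ for large $r$, with $c>0$.

If $m=0$ then $A\simeq A_\perp+\alpha p$, where $A_\perp$ is tangent to $S$.
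The integral is $\|A_\perp\|^2+O(\|A\|^2/r)$, and $F=dA\simeq ip\wedge A_\perp$.
The radial component of $\delta F=0$ contains no radial derivative, and gives
$\|F^{tr}\|=O(\|F\|_{H^1}/r)$. By~\eqref{Hinf}, the condition $\chi(A)=0$ then
gives $\|\iota_\xi A\|=O(\|F\|_{H^1})$. This controls $\alpha$. By
interpolation,
\[
\|A\|=O(\|A_\perp\|_{H^1})=O\big(\|A_\perp\|^{1/2}\|A\|^{1/2}\big),
\]
so again the integral is at least $c\|A\|^2$.

Thus $\Phi$ is positive definite on $\cP^+$. In the same way it is negative
definite on $\cP^-$. The Proposition follows from the finite dimensional
spectral theorem.
\end{proof}

Analytic continuation now answers the first part of Problem~\ref{problem}.

\begin{theorem}\label{complete}
The separated solutions span a dense subspace of $\cP$ whenever $\omega$ is
real and $\omega^2>m^2$. They do so for all $\omega\in\C$ outside a countable
set.
\end{theorem}

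\begin{proof}
By Theorem~\ref{roots}, it suffices that $\Lambda$ and the $K_l$ be
diagonalisable on every $\cP_\kappa$. So the first claim follows from
Proposition~\ref{real}.

Fix $r$. The operator $G_r$ is polynomial in $\omega$. Hence the pairs
$(\omega,\kappa)$, with $\kappa$ an eigenvalue of $Q_r$, form a closed analytic
curve $\mathcal Z\subset\C^2$: locally it is the zero set of the characteristic
polynomial of $Q_r$ on the range of a Riesz projection. The curve has countably
many irreducible components. Let $\mathcal Z_0$ be one of them. Since the
spectra are discrete, its projection $O$ to the $\omega$-plane is open.

We claim that $\C\setminus O$ is polar. This is a classical fact (see
\cite{Alex}), and we recall the argument. Given $\omega_0$, choose $\kappa_0$
with $(\omega_0,\kappa_0)\notin\mathcal Z$. On a small disc about $\omega_0$
put
\[
u(\omega)=\sup\{-\log|\kappa-\kappa_0|:(\omega,\kappa)\in\mathcal Z_0\}.
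\]
Each function $\max(u,-c)$ locally involves only finitely many branches, and so
is subharmonic. Hence $u$ is subharmonic or identically $-\infty$. It equals
$-\infty$ exactly off $O$. So the disc either misses $O$ or meets
$\C\setminus O$ in a polar set. As $\C$ is connected and $O$ is not empty, the
first case never occurs, and the claim follows. In particular $O$ contains an
interval of real $\omega>m$.

Remove from $\mathcal Z_0$ the singular points of $\mathcal Z$, the
ramification points, and the points over $\omega=0$. What remains is a
connected Riemann surface, over which $\im\Pi_{\kappa,r}$ is a holomorphic
vector bundle. The operators $\delta$, $\chi$, $\Lambda$ and $K_l$ act on
Cauchy data holomorphically in $\omega$. After removing a further discrete set,
the $\cP_\kappa$ therefore form a holomorphic subbundle with holomorphic
endomorphisms $\Lambda,K_l$. We may also assume that each of these has a
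constant number of distinct eigenvalues.

For one such endomorphism $\mathsf T$, form the product $\prod(\mathsf T-\tau)$
over its distinct eigenvalues $\tau$. This is holomorphic. By
Proposition~\ref{real} it vanishes at uncountably many points, so it vanishes
identically. Thus diagonalisability fails at only countably many points of
$\mathcal Z$.
\end{proof}

\begin{remark}
We do not claim that the countable set is empty. At its points
Theorem~\ref{roots} still gives completeness once Jordan chains are included,
and Theorem~\ref{modes} is unaffected.
\end{remark}

\section{Real modes on Kerr}\label{kerr}

Theorem~\ref{modes} turns a statement about one ordinary differential equation
into a statement about the Proca equation. Let $D=4$ and $0<a=a_1<M$, so that
\[
\Delta=r^2-2Mr+a^2,\qquad W=(r^2+a^2)\omega-an,\qquad r_+>M .
\]
In the superradiant range, conservation of the flux does not exclude real
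modes. We use a second conserved current, which appears after a radial Fourier
transform. This is Whiting's idea~\cite{Whiting,SR2,AMPW}, with the Fourier
transform in the role given to it in~\cite{PV}. The new step is a factorisation
of the Proca radial system that makes the transformed equation scalar and of
second order.

\begin{theorem}\label{stability}
On subextremal Kerr, let $\omega$ be real with $\omega^2>m^2$, and let
$\sigma=\sgn(\omega)\sqrt{\omega^2-m^2}$. Then there is no mode of type
$(\omega,n)$ for any $n$.
\end{theorem}

\begin{proof}
By complex conjugation we may take $\omega>0$. Suppose that there is a mode.
Theorem~\ref{modes} gives a separated one, and by Proposition~\ref{real} its
constants $\lambda$ and $C_l$ are real. Let $R(r)\neq0$ be the radial factor of
$Z$. Primes now denote derivatives in $r$. Choose a real function $\Theta$ with
$\Theta'=W/\Delta$. Then $e^{i\Theta}R$ is smooth at $r_+$, and
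$e^{-i\sigma r}R$ is a symbol at infinity.

Put $q=\lambda^2+r^2$, $w=C(\lambda)-2\omega\lambda$ and $b=w+\omega\lambda$.
Lemma~\ref{constraint} says that $W=\lambda w+\omega q$, or equivalently
\begin{equation}\label{factor}
W-iwr=(\lambda-ir)(b+i\omega r).
\end{equation}
Since $C(ir)=w+2\omega\lambda+m^2q$, Equation~\eqref{ODE} becomes
\begin{equation}\label{radial}
\Big(\frac{\Delta R'}{q}\Big)'
+\Big(\frac{W^2}{\Delta q}+\frac{w(\lambda^2-r^2)}{q^2}-m^2\Big)R=0 .
\end{equation}
Set $\Sigma=(\Delta R'+wrR)/q$. Using the modulus of~\eqref{factor}, we obtain
\begin{equation}\label{system}
\Delta R'=-wrR+q\Sigma,\qquad
\Delta\Sigma'=wr\Sigma-(b^2+\omega^2r^2-m^2\Delta)R .
\end{equation}

Let $\nu=2W(r_+)/\Delta'(r_+)$, and suppose first that $\nu=0$. Then $R$ is
smooth at $r_+$, so the constant $\Delta\operatorname{Im}(\bar RR')/q$
vanishes. Thus $R$ is a multiple of a real function. It is then outgoing for
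both signs of $\sigma$, so $R$ and $\Sigma$ decay rapidly. But at infinity
\eqref{system} is an $O(1/r)$ perturbation of a constant system with
eigenvalues $\pm i\sigma$. Its non-zero solutions are bounded below by a power
of $r$, which is a contradiction.

Now let $\nu\neq0$. Put $R_0=e^{-i\Theta}R$ and $\Sigma_0=e^{-i\Theta}\Sigma$,
and define $z$ by the first of the following equations:
\begin{equation}\label{three}
\begin{gathered}
\Delta z=(\lambda+ir)\Sigma_0-i(b+i\omega r)R_0,\\
R_0'=(\lambda-ir)z,\qquad \Sigma_0'=m^2R_0-i(b-i\omega r)z .
\end{gathered}
\end{equation}
The other two are~\eqref{system}, rewritten using~\eqref{factor}. Near $r_+$,
the functions $R_0$ and $\Sigma_0$ are smooth multiples of $(r-r_+)^{-i\nu}$.
So $z=(r-r_+)^{-1-i\nu}z_0$ with $z_0$ smooth. We extend all three to tempered
distributions on $\R$, using the homogeneous distributions $(r-r_+)_+^s$. Since
$\nu\neq0$, Equations~\eqref{three} then hold on all of $\R$.

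Let $\hat z(p)=\int e^{-ipr}z\,dr$. At infinity $z$ is $e^{i(\sigma-\omega)r}$
times a symbol, so $\hat z$ is smooth away from $p=\sigma-\omega$. As
$p\to-\infty$, the singularity at $r_+$ gives the differentiable expansion
\begin{equation}\label{asym}
\hat z=e^{-ipr_+}|p|^{i\nu}\big(c\,z_0(r_+)+O(1/|p|)\big),\qquad c\neq0 .
\end{equation}

We transform~\eqref{three}, and eliminate $\hat R_0$ and $\hat\Sigma_0$ on
$p<0$. With $\pa=d/dp$, the result is that $\hat z$ is annihilated by
\begin{multline*}
-\pa^2-2iM\pa+a^2+m^2(\lambda-\pa)\,p^{-2}(\lambda+\pa)\\
+(\lambda-\pa)\,p^{-1}(b+\omega\pa)+(b-\omega\pa)\,p^{-1}(\lambda+\pa).
\end{multline*}
Apart from the term $-2iM\pa$, this operator is real and equals its transpose.
So the equation has the form
\[
-\pa(\alpha\,\pa\hat z)-2iM\,\pa\hat z+\mathcal V\hat z=0,\qquad
\alpha=1+\frac{2\omega}{p}+\frac{m^2}{p^2},
\]
with $\mathcal V$ real. It follows that
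\[
\mathcal J=\alpha\operatorname{Im}\big(\bar{\hat z}\,\pa\hat z\big)+M|\hat z|^2
\]
is constant on $(-\infty,-\omega-\sigma]$. At the right endpoint $\alpha$
vanishes and $\hat z$ is smooth, so $\mathcal J\geq0$. On the other hand,
\eqref{asym} gives $\mathcal J=(M-r_+)\,|c\,z_0(r_+)|^2$. Since $r_+>M$, we
conclude that $z_0(r_+)=0$.

The equation for $R_0'$ now gives $R=O(r-r_+)$. But the exponents
of~\eqref{radial} at $r_+$ are $\pm i\nu/2$. Hence $R=0$, which is a
contradiction.
\end{proof}

\begin{remark}
For $m=0$ this recovers the Maxwell case of~\cite{AMPW}. The hypothesis
$\omega^2>m^2$ makes the zeros of $\alpha$ real. Below the mass no such theorem
is expected: real bound states exist for scalar fields~\cite{SR1}, and growing
Proca modes are found numerically~\cite{FKKS,Dolan}. By Theorem~\ref{modes},
every such Proca frequency is detected by the separated equations.
\end{remark}

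\appendix

\section{Two tensor identities}\label{identities}

Here we prove Lemma~\ref{tech}. By~\eqref{dGamma} and~\eqref{B},
\begin{align}
\nabla_ak_{bc}&=P\big(2\eta'_a\Gamma_{bc}+\xi'_bH'_{ca}+\xi'_cH'_{ba}
-\Gamma_{ab}\eta'_c-\Gamma_{ac}\eta'_b\big),\label{dk}\\
B_{abc}&=2P\big(H'_{ac}\xi'_b-\xi'_aH'_{bc}-\Gamma_{ac}\eta'_b
+\eta'_a\Gamma_{bc}-2\xi'_cH'_{ab}\big).\label{Babc}
\end{align}
Put $\Omega_{ab}=\nabla_a\zeta_b$. Any endomorphism $\mathsf T$ that is
invariant under the Killing field $\zeta$ obeys
$\nabla_\zeta\mathsf T=[\mathsf T,\Omega]$. Thus $[H,\Omega]=\zeta\wedge\xi$.
In the same way $[H,\nabla\xi]=\xi\wedge\xi=0$.

\subsection{The divergence identity}

We must show that $\nabla^cy_{abc}=0$, where
$y_{abc}=B_{abc}-\nabla_ak_{bc}+\nabla_bk_{ac}$. Using $\zeta=P\xi'$, we find
\begin{equation}\label{y}
y_{abc}=3\big(H'_{ac}\zeta_b-\zeta_aH'_{bc}\big)
+\big(\Gamma_{ac}(H\zeta)_b-(H\zeta)_a\Gamma_{bc}\big)-2\zeta_cH'_{ab}.
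\end{equation}
Contracting~\eqref{dGamma} and~\eqref{CKY} gives
\[
\nabla^c\Gamma_{ac}=-(\tr\Gamma)\,\eta'_a,\qquad
\nabla^cH'_{ac}=(1-\beta^2\tr\Gamma)\,\xi'_a .
\]
These are parallel to $H\zeta$ and $\zeta$ respectively. So they do not
contribute to the divergence of the first two terms of~\eqref{y}.

The divergence of the first term is therefore $3[H',\Omega]=3\nabla_\zeta H'$.
That of the third is $-2\nabla_\zeta H'$. For the second we use
$\nabla(H\zeta)=\la\xi,\zeta\ra g-\zeta\otimes\xi-\Omega H$, and obtain
\[
-\Gamma\zeta\wedge\xi+H\Omega\Gamma-\Gamma\Omega H .
\]
Since $\zeta\wedge\Gamma\xi=0$,
\[
H\Omega\Gamma-\Gamma\Omega H=[H,\Omega]\Gamma+\Gamma[H,\Omega]-[H',\Omega]
=\Gamma\zeta\wedge\xi-\nabla_\zeta H' .
\]
So the second term contributes $-\nabla_\zeta H'$, and the three contributions
add to zero. \qed

\subsection{The order of the commutator}

A tilde on $\xi$, $\eta$ or $H$ now denotes multiplication by $\tilde\Gamma$,
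and a hat denotes multiplication by $\Gamma\tilde\Gamma$. Put
$s=\la\xi,\xi'\ra$, $\tilde s=\la\xi,\tilde\xi\ra$ and
$\hat s=\la\xi,\hat\xi\ra$.

The operator $[K,\iota_{\tilde\zeta}]$ has order at most one. Applied to $A$,
its coefficient of $\nabla^cA^b$ is
\[
2k_c{}^e\nabla_e\tilde\zeta_b-\tilde\zeta^aB_{abc}.
\]
By~\eqref{dk}, we have
$\nabla\tilde\zeta=\tilde P(\tilde\eta\wedge\tilde\xi-\tilde s\tilde H)
+(\nabla\xi)\tilde k$. Together with~\eqref{Babc}, this shows that the
coefficient, as a matrix in $(c,b)$, is $2P\tilde P$ times
\[
\hat\eta\otimes(\xi'+\tilde\xi)+\hat\xi\otimes(\eta'-\tilde\eta)
-2\xi'\otimes\hat\eta-\tilde s\hat H-\hat sH'+\Gamma(\nabla\xi)\tilde\Gamma .
\]
Subtract the same expression with $\beta$ and $\tilde\beta$ exchanged. Since
$\nabla\xi$ commutes with $H$, what remains is
\[
2\hat\xi\otimes(\eta'-\tilde\eta)-2(\xi'-\tilde\xi)\otimes\hat\eta
+(s-\tilde s)\hat H-\hat s(H'-\tilde H).
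\]
This vanishes by the resolvent identity
$\Gamma-\tilde\Gamma=(\tilde\beta^2-\beta^2)\Gamma\tilde\Gamma$. \qed

\section{List of symbols}

\begin{center}
\begin{tabular}{ll}
$D=2N+2-\ep$ & Spacetime dimension\\
$X$, $S$ & Exterior region, sphere $S^{D-2}$\\
$H$, $\pm x_j$ & Principal tensor and its eigenvalues, $x_N=ir$\\
$\xi$, $\zeta(x)$ & Killing fields, acting by $\omega$ and $W(x)$\\
$\cW$, $\cP$ & Solutions of the wave and Proca equations\\
$K(\beta)$, $K_l$ & Commuting second order operators\\
$\Lambda$, $\lambda$ & Polarisation operator and its eigenvalue\\
$Z_A$ & Scalar potential of a solution\\
$Q_r$ & Action of $K_1$ on Cauchy data\\
$\cR(z)$, $\Pi_\kappa$ & Resolvent and Riesz projections of $K_1$\\
$\Phi$ & Flux form
\end{tabular}
\end{center}

\end{document}
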